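# One bond, one row: a short proof that branching–coalescing random walks are Pfaffian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrod, Tribe and Zaboronski proved that branching–coalescing random walks on $\mathbb Z$ with balanced rates form a Pfaffian point process at each fixed time, for every deterministic initial condition. We give a short, self-contained proof with the same kernel. The generator splits into local pieces, each of which changes just one row and column of a Pfaffian. A Pfaffian is linear in each row, so the theorem follows from the Lie product formula. The argument also covers annihilating walks with pair immigration and the discrete-time Brownian net.

## 1. The theorem and what is new

A configuration is an element $\eta\in\{0,1\}^{\mathbb Z}$. On each bond $\{x-1,x\}$, the pair $(i,j)=(\eta(x-1),\eta(x))$ makes the following moves.

| move | rate | new value of $(i,j)$ |
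|---|---|---|
| jump right | $p$ | $(0,\ i\vee j)$ |
| jump left | $q$ | $(i\vee j,\ 0)$ |
| branch right | $r$ | $(i,\ i\vee j)$ |
| branch left | $\ell$ | $(i\vee j,\ j)$ |

Let $\mathcal L_x$ be the generator of these four moves. The process $(\eta_t)$ has generator $\sum_x\mathcal L_x$. It is built in the usual way from independent Poisson clocks, one for each bond and move [H]. We assume that $p,q\ge0$ and that, for some $\phi\ge1$,

$$p+r=p\phi^2,\qquad q+\ell=q\phi^2. \tag{1}$$

This covers all three cases of [GTZ, Theorem 1], with the same $\phi$: the case $p\ell=qr$ with $p,q>0$, and the one-sided cases $p=r=0$ and $q=\ell=0$.

A random configuration $\eta$ is a *Pfaffian point process* with kernel $\mathbf K:\mathbb Z^2\to\mathbb R^{2\times2}$ if $\mathbf K(z,y)=-\mathbf K(y,z)^T$ and

$$\mathbb E[\eta(x_1)\cdots\eta(x_n)]=\operatorname{Pf}\big(\mathbf K(x_i,x_j)\big)_{i,j\le n}\qquad\text{for all }x_1<\dots<x_n .$$

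Write $D_1,D_2$ for the forward differences in the first and second variable. For example, $D_1K(y,z)=K(y+1,z)-K(y,z)$.

**Theorem 1** ([GTZ]). *Assume (1). Let $\eta_0$ be deterministic or, more generally, have independent coordinates. Fix $t\ge0$ and put*

$$K_t(y,z)=\phi^{z-y}\,\mathbb P\big(\eta_t(x)=0\text{ for }y\le x<z\big),\qquad y\le z,$$

*so that $K_t(y,y)=1$. Then $\eta_t$ is a Pfaffian point process with kernel*

$$\mathbf K(y,z)=\frac1\phi\begin{pmatrix}K_t&-D_2K_t\\-D_1K_t&D_1D_2K_t\end{pmatrix}(y,z)\quad(y<z),\qquad \mathbf K_{12}(y,y)=1-\frac{K_t(y,y+1)}\phi .$$

### Previous proofs

The proof in [GTZ] follows the method developed for systems without branching by Tribe and Zaboronski [TZ] and by Garrod, Poplavskyi, Tribe and Zaboronski [GPTZ]. It refers to [GPTZ] for many details. Its steps are:

1. Prove a Markov duality for $n$ empty intervals, and conjugate it by a phase factor.
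2. Derive a hierarchy of infinite ODE systems on chambers in $\mathbb Z^{2n}$, coupled through their boundary values.
3. Prove uniqueness for this hierarchy among functions of exponential growth.
4. Check that a Pfaffian satisfies the equations, the boundary conditions and the initial condition. The last check uses a limit of quotient Pfaffians.
5. Take discrete derivatives, and transform the resulting kernel several times.

The recent treatment of the ring by Povolotsky, Tribe and Zaboronski [PTZ] uses the same scheme. For pure coalescence, Śniady [S1, S2] gives a combinatorial proof using a dual system of paths and a sign-reversing involution. His proof does not treat branching. I know of no other proof of Theorem 1.

### What is new

The new ingredient is Lemma 4, which says that a single local update already preserves the Pfaffian form of a law. Its proof is linearity in one row. This removes the multi-interval duality, the ODE hierarchy and the uniqueness theorem. We do not even need an equation for $K_t$.

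The only calculation about the model takes place on two sites. The only analysis consists of the Lie product formula for finite matrices and the standard finite-volume approximation, both justified below.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 deduces the other theorem of [GTZ] from the same lemmas, together with a discrete-time result that appears to be new.

### Credit

The empty-site variables and the weight $\phi$ are those of [GTZ]. The telescoping in (7) corresponds to their redistribution of potential terms. Computing two-site generators in an adapted product basis is the approach of [PPTWZ]. Propagating Pfaffian structure through local gates is familiar from free fermions and matchgates [V, TD]. Lemma 3 is the standard passage from holes to particles by inclusion–exclusion. No result of these papers is assumed.

## 2. Wick laws

For an antisymmetric matrix $M$ of even order,

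$$\operatorname{Pf}M=\sum_\pi(-1)^{\mathrm{cr}(\pi)}\prod_{\{i<j\}\in\pi}M_{ij},$$

where $\pi$ runs over pairings of the indices and $\mathrm{cr}(\pi)$ counts crossings. The empty Pfaffian is $1$. A change to a row always includes the corresponding change to the column. We use four textbook rules.

* **(P1)** $\operatorname{Pf}M$ is linear in each row.
* **(P2)** $\operatorname{Pf}(BMB^T)=\det B\,\operatorname{Pf}M$.
* **(P3)** If $M_{ik}=\lambda M_{i+1,k}$ for all $k\ne i,i+1$, then $\operatorname{Pf}M$ equals $M_{i,i+1}$ times the Pfaffian with indices $i,i+1$ deleted. To see this, subtract $\lambda$ times row $i+1$ from row $i$, which leaves only the entry $M_{i,i+1}$ in that row.
* **(P4)** Let $J$ be block diagonal with $n$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\operatorname{Pf}(\sigma J+M)=\sum_S\sigma^{n-|S|}\operatorname{Pf}M_S$, where $S$ runs over sets of blocks and $M_S$ is the corresponding principal submatrix. To see this, expand the definition and note that a pair $\{2i-1,2i\}$ crosses nothing.

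Fix real numbers $\sigma$ and $\tau\neq0$, and set

$$s_x=\sigma-\tau\eta(x),\qquad s_A=\prod_{x\in A}s_x .$$

For Theorem 1 we will take $\sigma=\tau=\phi$. Let $\Lambda=\{-N,\dots,N\}$. The monomials $s_A$, $A\subseteq\Lambda$, form a basis of the space $V$ of real functions on $\{0,1\}^\Lambda$. We regard a probability law as a linear functional on $V$.

Call the integers $-N,\dots,N+1$ *letters*. Let $K$ be a symmetric function of two letters with $K(y,y)=1$. For a word of even length, let

$$[y_1,\dots,y_{2n}]_K$$

be the Pfaffian of the antisymmetric matrix whose $(i,j)$ entry is $K(y_i,y_j)$ for $i<j$. By (P3), *two equal adjacent letters cancel*:

$$[\dots,y,y,\dots]_K=[\dots,\ \dots]_K. \tag{2}$$

To a set $A=\{x_1<\dots<x_n\}$ attach the word $w_A=(x_1,x_1+1,\dots,x_n,x_n+1)$.

**Definition.** A linear functional $\mu$ on $V$ is *Wick* if, for some such $K$,

$$\mu(s_A)=[w_A]_K\qquad\text{for all }A\subseteq\Lambda. \tag{3}$$

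We do not require $\mu$ to be positive. A law on $\{0,1\}^{\mathbb Z}$ is Wick if (3) holds for all finite $A\subset\mathbb Z$, with all integers allowed as letters.

The word of the interval $\{y,\dots,z-1\}$ cancels down to $(y,z)$. So (3) forces

$$K(y,z)=\mu(s_ys_{y+1}\cdots s_{z-1}),\qquad y\le z. \tag{4}$$

Thus being Wick is a set of polynomial identities among the numbers $\mu(s_A)$. In particular, *limits of Wick functionals are Wick*.

**Lemma 2.** *Product laws, including point masses, are Wick.*

*Proof.* Put $\lambda_x=\mu(s_x)$ and $K(y,z)=\lambda_y\cdots\lambda_{z-1}$ for $y\le z$. Then $K(x_1,z)=\lambda_{x_1}K(x_1+1,z)$ for all $z\ge x_1+1$. By (P3), $[w_A]_K=\lambda_{x_1}[w_{A\setminus\{x_1\}}]_K$. Hence $[w_A]_K=\prod_{x\in A}\lambda_x=\mu(s_A)$. ∎

**Lemma 3.** *A configuration with a Wick law is a Pfaffian point process with kernel*

$$\mathbf K(y,z)=\frac1\tau\begin{pmatrix}K&-D_2K\\-D_1K&D_1D_2K\end{pmatrix}(y,z)\quad(y<z),\qquad \mathbf K_{12}(y,y)=\frac{\sigma-K(y,y+1)}\tau .$$

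*Proof.* Let $M$ be the matrix of the word $w_A$, divided into $2\times2$ blocks indexed by the $n$ points of $A$. For $S\subseteq A$, the submatrix $M_S$ is the matrix of $w_S$, so $\operatorname{Pf}M_S=\mathbb E s_S$.

Form $\widetilde M$ by replacing every block $X$ by $BXB^T$, where $B=\left(\begin{smallmatrix}1&0\\1&-1\end{smallmatrix}\right)$. Since $\det B=-1$, the diagonal blocks change sign, and (P2) gives $\operatorname{Pf}\widetilde M_S=(-1)^{|S|}\mathbb Es_S$. The block indexed by $y<z$ becomes

$$B\begin{pmatrix}K(y,z)&K(y,z+1)\\K(y+1,z)&K(y+1,z+1)\end{pmatrix}B^T=\tau\mathbf K(y,z).$$

Therefore $(\mathbf K(y,z))_{y,z\in A}=\tau^{-1}(\sigma J+\widetilde M)$. By (P4), its Pfaffian is

$$\tau^{-n}\sum_{S\subseteq A}\sigma^{n-|S|}(-1)^{|S|}\,\mathbb Es_S=\mathbb E\prod_{x\in A}\frac{\sigma-s_x}\tau=\mathbb E\prod_{x\in A}\eta(x).\qquad∎$$

## 3. One bond, one row

We define two kinds of *elementary operator* on $V$. In both, the coefficients are arbitrary real numbers.

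**Bond operators.** For a bond $\{x-1,x\}\subseteq\Lambda$, write $u=s_{x-1}$ and $v=s_x$. The operator $R_x(a,b,c)$ treats all other variables as constants and acts by

$$1\mapsto0,\qquad u\mapsto a+cu+b\,uv,\qquad v\mapsto b+cv+a\,uv,\qquad uv\mapsto0 .$$

**End operators.** For any site $x$, define $\Pi_x$ by $\Pi_xs_A=\mathbf 1(x\in A)\,s_A$. The end operators are $c\,\Pi_{-N}$ and $c\,\Pi_N$.

A scalar multiple of an elementary operator is elementary.

**Lemma 4.** *If $\mu$ is Wick and $G$ is elementary, then $\mu\circ(I+G)$ is Wick.*

*Proof.* Let $K$ be as in (3), and first let $G=R_x(a,b,c)$. Change row $x$ of $K$ to

$$K'(x,z)=K'(z,x)=aK(x-1,z)+(1+c)K(x,z)+bK(x+1,z)\qquad(z\ne x),$$

and keep all other entries. A word without the letter $x$ has the same value for $K'$ as for $K$. For a word containing $x$ exactly once, (P1) gives

$$[\dots,x,\dots]_{K'}=a[\dots,x-1,\dots]_K+(1+c)[\dots,x,\dots]_K+b[\dots,x+1,\dots]_K. \tag{5}$$

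Fix a set $A_-$ of sites to the left of $x-1$ and a set $A_+$ of sites to the right of $x$. Neither $w_{A_-}$ nor $w_{A_+}$ contains the letter $x$. Put $g=s_{A_-}s_{A_+}$. For a word $\omega$, write $\langle\omega\rangle=[w_{A_-},\omega,w_{A_+}]_K$, and write $\langle\omega\rangle'$ for the same expression with $K'$. By (2) and (3),

$$\begin{aligned}
\mu(g)&=\langle\,\rangle=\langle x-1,x-1\rangle=\langle x+1,x+1\rangle, &\qquad \mu(gu)&=\langle x-1,x\rangle,\\
\mu(guv)&=\langle x-1,x,x,x+1\rangle=\langle x-1,x+1\rangle, &\qquad \mu(gv)&=\langle x,x+1\rangle .
\end{aligned}$$

Hence, using (5) in the two middle lines and (2) in the last,

$$\begin{aligned}
\langle\,\rangle'&=\mu(g),\\
\langle x-1,x\rangle'&=a\,\mu(g)+(1+c)\,\mu(gu)+b\,\mu(guv),\\
\langle x,x+1\rangle'&=a\,\mu(guv)+(1+c)\,\mu(gv)+b\,\mu(g),\\
\langle x-1,x,x,x+1\rangle'&=\langle x-1,x+1\rangle'=\mu(guv).
\end{aligned}$$

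The right-hand sides are the values of $\mu\circ(I+G)$ on $g$, $gu$, $gv$ and $guv$. Every monomial has one of these four forms. So $\mu\circ(I+G)$ satisfies (3) with $K'$.

Now let $G=c\,\Pi_{-N}$. The letter $-N$ occurs once in $w_A$ if $-N\in A$, and otherwise does not occur. So it suffices to multiply the off-diagonal entries in row $-N$ of $K$ by $1+c$. For $G=c\,\Pi_N$, do the same with the letter $N+1$. ∎

## 4. Proof of Theorem 1

Take $\sigma=\tau=\phi$, so that $s_x=\phi(1-\eta(x))$.

**The generator is a sum of elementary operators.** Let $e=1-\eta(x-1)$ and $f=1-\eta(x)$. The moves with rates $p,q,r,\ell$ send $(e,f)$ to $(1,ef)$, $(ef,1)$, $(e,ef)$, $(ef,f)$ respectively. Each preserves the product $ef$. Thus $\mathcal L_x1=\mathcal L_x(ef)=0$, and

$$\mathcal L_xe=p(1-e)+(q+\ell)(ef-e),\qquad \mathcal L_xf=q(1-f)+(p+r)(ef-f).$$

Substitute $u=\phi e$ and $v=\phi f$, and use (1):

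$$\mathcal L_xu=p\phi-(p+q+\ell)\,u+q\phi\,uv,\qquad \mathcal L_xv=q\phi-(p+q+r)\,v+p\phi\,uv. \tag{6}$$

With $c=-p-q-\frac{\ell+r}2$ and $\kappa=\frac{\ell-r}2$, this says

$$\mathcal L_x=R_x(p\phi,q\phi,c)+\kappa(\Pi_x-\Pi_{x-1}).$$

Let $\eta^\Lambda$ be the process on $\Lambda$ that starts from $\eta_0|_\Lambda$ and uses only the clocks of bonds inside $\Lambda$. The last term above telescopes, so the generator of $\eta^\Lambda$ is

$$\mathcal L^\Lambda=\sum_{-N<x\le N}R_x(p\phi,q\phi,c)+\kappa\Pi_N-\kappa\Pi_{-N}. \tag{7}$$

This is a finite sum $G_1+\dots+G_d$ of elementary operators.

**Finite volume.** The Lie product formula for matrices gives

$$\exp(t\mathcal L^\Lambda)=\lim_{k\to\infty}\Big[\big(I+\tfrac tkG_1\big)\cdots\big(I+\tfrac tkG_d\big)\Big]^k .$$

Indeed, the bracket differs from $\exp(t\mathcal L^\Lambda/k)$ by $O(k^{-2})$, and both have norm $1+O(k^{-1})$. Their $k$th powers therefore differ by $O(k^{-1})$.

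The initial law $\mu_0$ is Wick by Lemma 2. Each factor preserves this property by Lemma 4, and so does the limit. Hence the law $\mu_0\circ\exp(t\mathcal L^\Lambda)$ of $\eta^\Lambda_t$ is Wick.

**Infinite volume.** Fix a finite set $A$. Each bond independently has a fixed positive probability that none of its clocks rings during $[0,t]$. So almost surely there is such a silent bond on each side of $A$. Once $\Lambda$ contains these two bonds, $\eta_t^\Lambda$ and $\eta_t$ agree on $A$. By bounded convergence, $\mathbb Es_A(\eta_t^\Lambda)\to\mathbb Es_A(\eta_t)$ as $N\to\infty$.

Each of the identities (3) and (4) involves finitely many such moments, so the law of $\eta_t$ is Wick. By (4), its function $K$ is $K_t$. Lemma 3 with $\sigma=\tau=\phi$ gives exactly the stated kernel. ∎

**Remarks.** The proof works for any Wick initial law, which includes the laws allowed in [GTZ, Remark 2.1]. Condition (1) is used once, in (6). It makes the constant term of each formula equal to the $uv$ coefficient of the other, so that one row operation serves both sites of the bond.

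## 5. Two more applications

### Annihilating walks with pair immigration

Particles now jump from $x-1$ to $x$ at rate $p_x$ and from $x$ to $x-1$ at rate $q_x$. Pairs immigrate onto $\{x-1,x\}$ at rate $m_x$. Two particles on one site annihilate at once. All rates are uniformly bounded.

**Theorem 5** ([GTZ, Theorem 3 and Section 3]). *For a deterministic or product initial condition, $\eta_t$ is a Pfaffian point process. Its kernel is that of Lemma 3 with $\sigma=1$, $\tau=2$ and $K(y,z)=\mathbb E(-1)^{\eta_t(y)+\dots+\eta_t(z-1)}$.*

*Proof.* Here $s_x=(-1)^{\eta(x)}$. The three moves send $(u,v)$ to $(1,uv)$, $(uv,1)$ and $(-u,-v)$ respectively. Therefore

$$\mathcal L_x=R_x(p_x,\ q_x,\ -p_x-q_x-2m_x).$$

The finite-volume and infinite-volume steps of Section 4 apply. For the latter, boundedness of the rates gives a uniform lower bound on the probability that a bond is silent. ∎

### The discrete-time net

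Fix $0\le\beta<1$ and a set $\xi_0\subseteq2\mathbb Z$. At each step, each occupied site independently sends a particle to its left neighbour only, to its right neighbour only, or to both. The three probabilities are $\frac{1-\beta}2$, $\frac{1-\beta}2$ and $\beta$. Particles on the same site coalesce. Let $\xi_k\subseteq2\mathbb Z+k$ be the occupied set after $k$ steps.

This is the model from which Sun and Swart obtain the Brownian net [SS]. Remark 1.3 of [GTZ] states that it is not Pfaffian. Lemma 4 shows that it is.

**Theorem 6.** *Fix $k\ge0$, and put $\zeta(j)=\mathbf 1(2j+k\in\xi_k)$ and $\Phi=\frac{1+\beta}{1-\beta}$. Then $\zeta$ is a Pfaffian point process. Its kernel is that of Lemma 3 with $\sigma=\tau=\Phi$ and*

$$K(y,z)=\Phi^{z-y}\,\mathbb P\big(\zeta(j)=0\text{ for }y\le j<z\big).$$

*Proof.* Let $\eta_0$ be the indicator of $\xi_0$. For $n\ge1$, let $\eta_n(x)$ indicate that a particle travels between $x$ and $x+1$ during step $n$. A site $x\equiv n\pmod 2$ lies in $\xi_n$ exactly when $(\eta_n(x-1),\eta_n(x))\ne(0,0)$.

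So step $n+1$ independently updates the disjoint bonds $\{x-1,x\}$ with $x\equiv n\pmod2$. It fixes $(0,0)$ and replaces any other pair by $(1,0)$, $(0,1)$ or $(1,1)$, with the three probabilities above. In the notation of Section 4, the transition operator of one bond fixes $1$ and $ef$, and sends both $e$ and $f$ to

$$\tfrac{1-\beta}2+\tfrac{1+\beta}2\,ef .$$

With $s_x=\sqrt\Phi\,(1-\eta(x))$, this operator is $I+R_x(a,a,-1)$, where $a=\frac12\sqrt{1-\beta^2}$. Only finitely many updates affect a given finite set in $k$ steps. By Lemmas 2 and 4, the law of $\eta_k$ is Wick, with some function $\widehat K$.

For $x=2j+k$, we have $\Phi(1-\zeta(j))=s_{x-1}s_x$, evaluated at $\eta_k$. By (2), the word of this pair of sites reduces to $(x-1,x+1)$. Hence the law of $\zeta$ satisfies (3) with $\sigma=\tau=\Phi$ and

$$K(y,z)=\widehat K(2y+k-1,\ 2z+k-1).$$

Formula (4) identifies $K$, and Lemma 3 finishes the proof. ∎

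## References

[GPTZ] B. Garrod, M. Poplavskyi, R. Tribe, O. Zaboronski, *Examples of interacting particle systems on $\mathbb Z$ as Pfaffian point processes: annihilating and coalescing random walks*, Ann. Henri Poincaré 19 (2018); arXiv:1507.01843.

[GTZ] B. Garrod, R. Tribe, O. Zaboronski, *Examples of interacting particle systems on $\mathbb Z$ as Pfaffian point processes: coalescing branching random walks and annihilating random walks with immigration*, arXiv:1605.09668.

[H] T. E. Harris, *Nearest-neighbor Markov interaction processes on multidimensional lattices*, Adv. Math. 9 (1972), 66–89.

[PPTWZ] A. Povolotsky, P. Pyatov, R. Tribe, B. Westbury, O. Zaboronski, *Representations of Hecke algebras and Markov dualities for interacting particle systems*, arXiv:2212.12944.

[PTZ] A. Povolotsky, R. Tribe, O. Zaboronski, *Coalescing and annihilating random walks on the ring*, arXiv:2611.21186.

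[S1] P. Śniady, *Determinant and Pfaffian formulas for particle annihilation*, arXiv:2602.13183.

[S2] P. Śniady, *Pfaffian structure of basin walls for coalescing particles*, arXiv:2602.22885.

[SS] R. Sun, J. M. Swart, *The Brownian net*, Ann. Probab. 36 (2008), 1153–1208.

[TD] B. M. Terhal, D. P. DiVincenzo, *Classical simulation of noninteracting-fermion quantum circuits*, arXiv:quant-ph/0108010.

[TZ] R. Tribe, O. Zaboronski, *Pfaffian formulae for one dimensional coalescing and annihilating systems*, Electron. J. Probab. 16 (2011), 2080–2103.

[V] L. G. Valiant, *Quantum circuits that can be simulated classically in polynomial time*, SIAM J. Comput. 31 (2002), 1229–1254.
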